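\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{The embedding dimension of limit sets for time-recurrent tridiagonal competitive-cooperative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hyperbolic omega-limit set of a time-recurrent tridiagonal competitive-cooperative system is known to be a $1$-cover of the hull $H(f)$. We remove the hyperbolicity assumption. Every omega-limit set, and more generally every chain transitive set $K$, is embedded into $\RR^c\times H(f)$ by its first $c$ coordinates. Here $c$ is the number of Floquet bundles whose spectrum contains zero, which is at most the dimension of the center space. If just one minimal subset of $K$ is hyperbolic, then $K$ is a $1$-cover. The bound $c$ is sharp: over every aperiodic minimal flow, and for every $1\le c\le n$, we construct a system in $\RR^n$ whose global attractor is a minimal set with center dimension $c$ and with $c$-dimensional fibers. In particular, a minimal set of a quasi-periodic system can have fibers with nonempty interior.
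\end{abstract}

\section{Introduction}

This paper is concerned with the bounded solutions of the tridiagonal system
\begin{equation}\label{system}
\dot x_i=f_i(t,x_{i-1},x_i,x_{i+1}),\qquad 1\le i\le n,
\end{equation}
in which the variables $x_0$ and $x_{n+1}$ are absent. Throughout, $f$ is \emph{$C^1$-admissible}: $f$ and $D_xf$ are bounded and uniformly continuous when $t\in\RR$ and $x$ ranges over a compact set. Each pair of neighboring components either competes or cooperates, uniformly in $(t,x)$. After the changes of sign $x_i\mapsto\pm x_i$ used by Smith \cite{Smith}, this assumption reads
\begin{equation}\label{coop}
\frac{\partial f_i}{\partial x_{i+1}}\ge\eps_0,\qquad
\frac{\partial f_{i+1}}{\partial x_i}\ge\eps_0,\qquad 1\le i\le n-1,
\end{equation}
for some $\eps_0>0$.

Let $H(f)$ be the hull of $f$, that is, the closure of its time translates in the compact open topology, with the translation flow $g\cdot t$. We assume that $f$ is \emph{time-recurrent}, meaning that this flow is minimal. Uniformly almost periodic and almost automorphic functions are examples. The solutions $x(t,x_0,g)$ of $\dot x=g(t,x)$ define the local skew-product flow
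\begin{equation}\label{skew}
\Pi_t(x_0,g)=(x(t,x_0,g),g\cdot t)
\end{equation}
on $\RR^n\times H(f)$. A nonempty compact invariant set $K$ has nonempty fibers $K_g=\{x:(x,g)\in K\}$. It is a \emph{$1$-cover} if every fiber is a single point, and an \emph{almost $1$-cover} if some fiber is.

For autonomous and periodic $f$, every $\omega$-limit set is a $1$-cover, by the theorems of Smillie \cite{Smillie} and Smith \cite{Smith}. For time-recurrent $f$, Wang \cite{Wang} proved that minimal sets are almost $1$-covers. Fang, Gyllenberg and Wang \cite{FGW} constructed Floquet bundles for linear tridiagonal systems and deduced that a hyperbolic $\omega$-limit set is a $1$-cover. They later showed \cite{FGW2} that a minimal set embeds into $\RR\times H(f)$ if its center space is one-dimensional, in particular if it is uniquely ergodic. The case of a larger center space was left there as the subject of a conjecture.\footnote{This account follows the abstract of \cite{FGW2}. We make no claim about the exact wording of that conjecture, and no result of \cite{FGW2} is used below.}

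These results have antecedents in the work of Shen and Yi \cite{SY,SY2} on scalar parabolic equations. For parabolic equations on the circle with a reflection symmetry, $\omega$-limit sets with one-dimensional center space were studied in \cite{SWZ}. More recently, Zhou \cite{Zhou} obtained an embedding theorem for systems with nested invariant cones. It assumes that the difference of any two solutions in the set stays at one cone level for all time.

In the first part of this paper we treat all chain transitive sets $K$, with no condition on the spectrum. Let $c(K)$ count the Floquet bundles over $K$ whose spectrum contains $0$. Then $c(K)$ is at most the dimension of the Sacker--Sell center space, and it vanishes exactly when $K$ is hyperbolic. We prove that the first $c(K)$ coordinates of a point of $K_g$ determine it in a Lipschitz way (Theorem \ref{embed}). The theorem of \cite{FGW} is the case of an $\omega$-limit set with $c(K)=0$, and the theorem of \cite{FGW2} follows from the case of a minimal set with $c(K)\le1$. We also prove that $K$ is a $1$-cover as soon as one of its minimal subsets is hyperbolic (Theorem \ref{onecover}).

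The proofs apply Floquet theory over the space of pairs of solutions. Linear cocycles over pairs have been used before, see \cite{Ter,WY,Zhou}. We combine them with a trapping region argument in the sense of Conley \cite{Conley}, and no invariant manifolds are needed.

The known results suggest that one coordinate might always suffice. In the second part we show that this is false, and that the bound $c(K)$ cannot be lowered for any of its values (Theorem \ref{sharp}). The examples are forced by an additive term, and they exist over every minimal flow that is not periodic. The construction uses successive small perturbations, in the tradition of Million\v{s}\v{c}ikov \cite{Mil} and Anosov and Katok \cite{AK}. For scalar forced systems, minimal sets with intervals in their fibers are already known, see \cite{Bj,BCJL}.

In Section \ref{linear} we collect the linear theory and define the center indices. Section \ref{nonlinear} contains the embedding and $1$-cover theorems. The examples are constructed in Section \ref{examples}.

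\section{Floquet Bundles and Center Indices}\label{linear}

Let $y\cdot t$ be a flow on a compact metric space $Y$. Let $B$ be a continuous function on $Y$ whose values are tridiagonal matrices with $B_{i,i+1},B_{i+1,i}\ge\eps_0$. We write $\Phi(t,y)$ for the principal matrix solution of
\begin{equation}\label{lin}
\dot z=B(y\cdot t)z .
\end{equation}
Let $\Lambda$ consist of the vectors $z\in\RR^n$ such that $z_1z_n\ne0$, and $z_{i-1}z_{i+1}<0$ whenever $z_i=0$. For $z\in\Lambda$, let $\sigma(z)$ be the number of sign changes among the nonzero entries of $z$. The set $\Lambda$ is open and $\sigma$ is locally constant on it.

\begin{lemma}[\cite{Smillie,Smith}]\label{sigma}
A nontrivial solution $z(t)$ of \eqref{lin} lies in $\Lambda$ except at isolated times, and $\sigma(z(t))$ is nonincreasing where it is defined.
\end{lemma}

The next lemma summarizes Propositions 2.4 and 3.1, Remark 3.2 and Corollary 3.6 of \cite{FGW}, in the numbering of the arXiv version.

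\begin{lemma}[\cite{FGW}]\label{floquet}
There are continuous unit vectors $e_0(y),\dots,e_{n-1}(y)$ forming a basis of $\RR^n$, continuous functions $\lambda_0,\dots,\lambda_{n-1}$ on $Y$, and constants $\beta\ge0$, $\gamma>0$ with the following properties.
\begin{itemize}
\item[\rm(i)] $\Phi(t,y)e_m(y)=\exp\big(\int_0^t\lambda_m(y\cdot s)\,ds\big)\,e_m(y\cdot t)$.
\item[\rm(ii)] A vector $v\ne0$ lies in $W_{l,m}(y)=\operatorname{span}\{e_l(y),\dots,e_m(y)\}$ if and only if $l\le\sigma(\Phi(t,y)v)\le m$ whenever $\Phi(t,y)v\in\Lambda$.
\item[\rm(iii)] $\int_0^t(\lambda_{m+1}-\lambda_m)(y\cdot s)\,ds\le\beta-\gamma t$ for $t\ge0$ and $0\le m\le n-2$.
\end{itemize}
The values $e_m(y)$ and $\lambda_m(y)$ depend only on the function $t\mapsto B(y\cdot t)$.
\end{lemma}

Write $\pi_cv=(v_1,\dots,v_c)$, with $\pi_0v=0$. The following lemma is proved by filling in the zero entries of a vector, a classical device in total positivity (cf.\ \cite{Schwarz}).

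\begin{lemma}\label{coordinates}
There is $C>0$ such that $|v|\le C|\pi_cv|$ whenever $y\in Y$, $1\le c\le n$, $0\le l\le n-c$ and $v\in W_{l,l+c-1}(y)$.
\end{lemma}

\begin{proof}
By continuity and compactness, it suffices to rule out a nonzero $v\in W_{l,l+c-1}(y)$ with $\pi_cv=0$. For such a vector $c<n$. Choose $t>0$ with $\Phi(\pm t,y)v\in\Lambda$.

There are vectors $v^-,v^+$ arbitrarily close to $v$, with no zero entries and with the same last $n-c$ entries, such that the first $c+1$ entries of $v^-$ have equal signs and those of $v^+$ have alternating signs. Then $\sigma(v^+)=\sigma(v^-)+c$. If they are close enough to $v$, Lemma \ref{sigma} gives
\begin{align*}
\sigma(\Phi(t,y)v)&=\sigma(\Phi(t,y)v^-)\le\sigma(v^-),\\
\sigma(\Phi(-t,y)v)&=\sigma(\Phi(-t,y)v^+)\ge\sigma(v^+).
\end{align*}
The two numbers on the left therefore differ by at least $c$. But both lie in $[l,l+c-1]$, by Lemma \ref{floquet}(ii).
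\end{proof}

\begin{definition}
The \emph{spectrum of the $m$-th Floquet bundle} is the compact interval
\[
\Sigma_m(Y)=\Big\{\int\lambda_m\,d\mu:\ \mu\text{ is an invariant probability measure on }Y\Big\}.
\]
The set of \emph{center indices} is $I(Y)=\{m:0\in\Sigma_m(Y)\}$, and $c(Y)$ is its cardinality.
\end{definition}

Lemma \ref{floquet}(iii) gives $\int\lambda_{m+1}\,d\mu\le\int\lambda_m\,d\mu-\gamma$ for each $\mu$. Hence both endpoints of $\Sigma_m(Y)$ decrease with $m$, and $I(Y)$ consists of consecutive integers.

We denote by $V^c(Y)$ the \emph{center space}. This is the Sacker--Sell spectral bundle \cite{SS} of the spectral interval containing $0$, or the zero bundle if there is no such interval.

\begin{lemma}\label{spectrum}
\begin{itemize}
\item[\rm(i)] If $\Sigma_m(Y)\subset(0,\infty)$, then $\int_0^T\lambda_m(y\cdot s)\,ds\ge1$ for all $y\in Y$ once $T$ is large enough. The same holds for $-\lambda_m$ if $\Sigma_m(Y)\subset(-\infty,0)$.
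\item[\rm(ii)] If $Y$ is connected, then $c(Y)\le\dim V^c(Y)$, and \eqref{lin} has an exponential dichotomy over $Y$ if and only if $c(Y)=0$.
\item[\rm(iii)] If $Y$ is uniquely ergodic, then $c(Y)\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
If the first assertion of (i) failed, the time averages along some orbit segments of length tending to infinity would converge to an invariant measure $\mu$ with $\int\lambda_m\,d\mu\le0$. The second assertion is symmetric.

In the continuous basis $e_0,\dots,e_{n-1}$, system \eqref{lin} is diagonal with entries $\lambda_m$. Over a connected base, the $m$-th scalar equation has Sacker--Sell spectrum $\Sigma_m(Y)$, by (i) applied to the shifts of $\lambda_m$ (see also \cite{JPS}). So the spectrum of \eqref{lin} is $\bigcup_m\Sigma_m(Y)$. The bundle of a spectral interval is spanned by those $e_m$ for which $\Sigma_m(Y)$ lies in that interval. This proves (ii).

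In case (iii), the sets $\Sigma_m(Y)$ are distinct single points.
\end{proof}

\section{Chain Transitive Sets of Nonlinear Tridiagonal Systems}\label{nonlinear}

Let $K$ be a nonempty compact invariant set of \eqref{skew}. We apply the notation of Section \ref{linear} to the linearized equation, for which $Y=K$ and $B(x,g)=D_xg(0,x)$. We call $K$ \emph{hyperbolic} if this equation has an exponential dichotomy over $K$. The unstable space is allowed to be trivial.

\begin{definition}
The set $K$ is \emph{chain transitive} if, for all $p,p'\in K$ and $\eps,T>0$, there are points $p=p_0,p_1,\dots,p_N=p'$ in $K$, with $N\ge1$, and times $t_i\in[T,2T]$ such that $d(\Pi_{t_i}p_i,p_{i+1})<\eps$ for $0\le i<N$.
\end{definition}

Minimal sets, $\omega$-limit sets of bounded forward orbits and $\alpha$-limit sets of bounded backward orbits are chain transitive. A chain transitive set is connected, and it is also chain transitive for the time-reversed flow. For these facts see \cite{Conley}.

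The main results of this section are the following two theorems.

\begin{theorem}\label{embed}
Let $K$ be a chain transitive set of \eqref{skew} and let $c=c(K)$. There is $C>0$ such that
\begin{equation}\label{lipschitz}
|x-x'|\le C\,|\pi_c(x-x')|\qquad\text{for all }g\in H(f)\text{ and }x,x'\in K_g .
\end{equation}
Moreover, $\sigma(x-x')\in I(K)$ whenever $x-x'\in\Lambda$.

Thus $K$ is a $1$-cover if $c=0$. If $c\ge1$, the map $(x,g)\mapsto(\pi_cx,g)$ conjugates the flow on $K$ to the flow on a compact invariant set of an equation $\dot u=G(u,g\cdot t)$ in $\RR^c$, where $G$ is continuous, and Lipschitz in $u$.
\end{theorem}

\begin{theorem}\label{onecover}
If a chain transitive set $K$ of \eqref{skew} contains a hyperbolic minimal set $E$, then $K=E$ and $K$ is a $1$-cover of $H(f)$.
\end{theorem}

Together with Lemma \ref{spectrum}, these theorems give the following corollary.

\begin{corollary}
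Let $\Omega$ be the $\omega$-limit set of a bounded forward orbit of \eqref{skew}.
\begin{itemize}
\item[\rm(i)] $\Omega$ embeds into $\RR^d\times H(f)$ with $d=\dim V^c(\Omega)$.
\item[\rm(ii)] If $\Omega$ is uniquely ergodic, it embeds into $\RR\times H(f)$.
\item[\rm(iii)] If some minimal subset of $\Omega$ is hyperbolic, then $\Omega$ is a $1$-cover of $H(f)$.
\end{itemize}
\end{corollary}

\begin{remark}
Part (iii) contains \cite[Theorem 4.5]{FGW}, where all of $\Omega$ is assumed to be hyperbolic. Part (i) with $d=1$ and part (ii) extend the results of \cite{FGW2} from minimal sets to $\omega$-limit sets.
\end{remark}

The proofs use one known fact about the nonlinear system.

\begin{lemma}[\cite{Wang}; see also {\cite[Lemma 4.3]{FGW}}]\label{almost}
Every minimal set of \eqref{skew} is an almost $1$-cover of $H(f)$.
\end{lemma}

Fix a compact invariant set $K$ and consider the compact space of pairs
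\[
P=\{(x,x',g):\ g\in H(f),\ x,x'\in K_g\}
\]
with the flow induced by $\Pi_t$. For $y=(x,x',g)\in P$ put
\[
z(y)=x-x',\qquad B(y)=\int_0^1D_xg\big(0,x'+s(x-x')\big)\,ds .
\]
Then $t\mapsto z(y\cdot t)$ solves \eqref{lin}. On the diagonal $\{z=0\}$, this equation is the linearized equation over $K$. Apply Lemma \ref{floquet} with $Y=P$ and write $z(y)=\sum_ma_m(y)e_m(y)$. The functions $a_m$ are continuous on $P$ and satisfy
\begin{equation}\label{am}
a_m(y\cdot t)=a_m(y)\exp\int_0^t\lambda_m(y\cdot s)\,ds .
\end{equation}
For a compact invariant set $L\subset K$, let $P_L=\{(x,x',g)\in P:(x',g)\in L\}$.

\begin{lemma}\label{repel}
Suppose that $\Sigma_m(L)\subset(0,\infty)$, and let $\rho=\max_{j\le m}|a_j|$. There is $\delta_0>0$ with the following property. For every compact set $\Gamma\subset\{y\in P_L:\rho(y)>0\}$ there is $T_\Gamma>0$ such that
\[
\rho(y\cdot t)\ge\delta_0\qquad\text{for all }y\in\Gamma\text{ and }t\ge T_\Gamma .
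\]
If $\Sigma_m(L)\subset(-\infty,0)$, the same holds with $\rho=\max_{j\ge m}|a_j|$ and $t\le-T_\Gamma$.
\end{lemma}

\begin{proof}
We prove the first assertion; reversing time and the order of the indices gives the second.

We have $\Sigma_j(L)\subset(0,\infty)$ for all $j\le m$. By Lemma \ref{spectrum}(i) and continuity, there are $T,\eta>0$ such that
\begin{equation}\label{doubling}
\int_0^T\lambda_j(y\cdot s)\,ds\ge\log2\qquad\text{if }j\le m,\ y\in P_L,\ |z(y)|\le n\eta .
\end{equation}
Put $\ell=\max_j\max_P|\lambda_j|$ and $\delta_0=e^{-\ell T}\eta$.

By \eqref{am} and Lemma \ref{floquet}(iii), for $i>m$ the ratio $|a_i(y\cdot t)|/\rho(y\cdot t)$ tends to $0$ as $t\to\infty$, uniformly in $y\in\Gamma$. So there is $T'$ such that $|z(y\cdot t)|\le n\rho(y\cdot t)$ for $y\in\Gamma$ and $t\ge T'$. Take such $y$ and $t$. If $\rho(y\cdot t)\le\eta$, then \eqref{doubling} applies at $y\cdot t$. Otherwise $\rho(y\cdot(t+T))\ge\delta_0$ by \eqref{am}. In both cases
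\[
\rho(y\cdot(t+T))\ge\min\{2\rho(y\cdot t),\delta_0\}.
\]
Since $\rho$ has a positive lower bound on the compact set $\Gamma\cdot[T',T'+T]$, iterating this inequality proves the lemma.
\end{proof}

\begin{proposition}\label{key}
Let $K$ be chain transitive, let $E\subset K$ be minimal, and let $m\notin I(E)$. Then $a_m=0$ on $P_E$.
\end{proposition}

\begin{proof}
We assume $\Sigma_m(E)\subset(0,\infty)$; in the other case the same argument applies to the time-reversed flow. Let $\rho$ and $\delta_0$ be given by Lemma \ref{repel} with $L=E$.

We claim that, for $(x,g)\in K$ and $w,w'\in E_g$,
\begin{equation}\label{claim}
\rho(x,w,g)>0\quad\Longrightarrow\quad\rho(x,w',g)>0 .
\end{equation}
By Lemma \ref{almost}, some fiber $E_{g_*}$ is a single point $w_*$. Choose $t_i\to\infty$ with $\Pi_{t_i}(x,g)\to(x_*,g_*)$ for some $x_*$; this is possible because $H(f)$ is minimal. Then $(x,w,g)\cdot t_i$ and $(x,w',g)\cdot t_i$ both converge to $y_*=(x_*,w_*,g_*)$. If $\rho(x,w,g)>0$, Lemma \ref{repel} gives $\rho(y_*)\ge\delta_0$. So $\rho((x,w',g)\cdot t_i)>0$ for large $i$. The set $\{\rho>0\}$ is invariant by \eqref{am}, and the claim follows.

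Suppose that $\rho$ does not vanish identically on $P_E$. Define
\begin{align*}
V&=\{(x,g)\in K:\ \rho(x,w,g)\ge\delta_0/2\ \text{ for some }w\in E_g\},\\
V'&=\{(x,g)\in K:\ \rho(x,w,g)>\delta_0/2\ \text{ for all }w\in E_g\}.
\end{align*}
Both $V$ and $K\setminus V'$ are projections of compact subsets of $P_E$. Hence $V$ is compact and $V'\subset V$ is open in $K$. By Lemma \ref{repel}, $V$ is nonempty. It is disjoint from $E$, as one sees by taking $w'=x$ in \eqref{claim}.

By \eqref{claim}, $\rho$ is positive on the compact set $\Gamma=\{(x,w,g)\in P_E:(x,g)\in V\}$. Lemma \ref{repel} and the invariance of $E$ now give $\Pi_tV\subset V'$ for all $t\ge T:=T_\Gamma$. The compact set $\bigcup_{T\le t\le2T}\Pi_tV$ is therefore at a positive distance $\eps$ from $K\setminus V'$. A chain with these values of $\eps$ and $T$ that starts in $V$ stays in $V$, so it cannot reach $E$. This contradicts chain transitivity.
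\end{proof}

\begin{proof}[Proof of Theorem \ref{onecover}]
By Lemma \ref{spectrum}(ii), $I(E)$ is empty. Proposition \ref{key} then shows that $z=0$ on $P_E$. In other words, $x=w$ for all $g\in H(f)$, $x\in K_g$ and $w\in E_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
We first show that $a_m=0$ on $P$ for every $m\notin I(K)$. Suppose that $\Sigma_m(K)\subset(0,\infty)$ and $a_m(y)\ne0$, where $y=(x,x',g)$. By Lemma \ref{repel} with $L=K$, the function $\rho=\max_{j\le m}|a_j|$ is positive on $\omega(y)$.

The projection of $\omega(y)$ to the last two components is a compact invariant subset of $K$, so it contains a minimal set $E$. Thus $\omega(y)$ meets $P_E$. But $\Sigma_j(E)\subset\Sigma_j(K)\subset(0,\infty)$ for $j\le m$, so $\rho=0$ on $P_E$ by Proposition \ref{key}. This is a contradiction. If $\Sigma_m(K)\subset(-\infty,0)$, we argue in the same way with the $\alpha$-limit set of $y$.

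If $c=0$, it follows that $z=0$ on $P$. If $c\ge1$, write $I(K)=\{l,\dots,l+c-1\}$. Then $z(y)\in W_{l,l+c-1}(y)$ for every $y\in P$. Lemma \ref{coordinates} gives \eqref{lipschitz}, and Lemma \ref{floquet}(ii) gives the assertion about $\sigma$.

It remains to construct $G$. By \eqref{lipschitz}, the map $(x,g)\mapsto(\pi_cx,g)$ is a homeomorphism onto a compact set $\hat K$. On $\hat K$ define $G(\pi_cx,g)=\pi_cg(0,x)$. This function is continuous, and it is Lipschitz in $u=\pi_cx$ with a constant $C'$ independent of $g$. By compactness, there is a concave, strictly increasing modulus of continuity $\varpi$ such that
\[
|G(u,g)-G(u',g')|\le C'|u-u'|+\varpi(d(g,g'))\qquad\text{on }\hat K .
\]
The right-hand side is a metric on $\RR^c\times H(f)$. We extend each component of $G$ as a Lipschitz function for this metric. The projections of the solutions in $K$ solve $\dot u=G(u,g\cdot t)$, and uniqueness of solutions gives the conjugacy.
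\end{proof}

\section{Minimal Attractors with Large Fibers}\label{examples}

Fix $1\le k\le n$, and let $\theta\cdot t$ be a minimal flow on a compact metric space $\Theta$ that has no fixed point and no periodic orbit. With $x_0=x_{n+1}=0$, define
\[
F_i(x)=\frac{x_{i-1}+x_{i+1}}{10}+
\begin{cases}
2\tanh x_i-x_i,&1\le i\le k,\\
-3x_i,&k<i\le n.
\end{cases}
\]
In this section $|\cdot|$ is the maximum norm, for which $F$ has Lipschitz constant at most $4$. Let $\mathcal C$ be the space of continuous maps $b:\Theta\to\RR^n$ whose derivatives $\partial^jb$ along the flow exist and are continuous for all $j$. Put $\|b\|_j=\max_{i\le j}\max_\Theta|\partial^ib|$. We study the equations
\begin{equation}\label{forced}
\dot x=F(x)+b(\theta\cdot t),\qquad b\in\mathcal C .
\end{equation}

Write $g_\theta(t,x)=F(x)+b(\theta\cdot t)$, and let $f=g_{\theta_0}$ for an arbitrary $\theta_0\in\Theta$. Then $f$ is $C^\infty$, is $C^1$-admissible and satisfies \eqref{coop}. The map $\theta\mapsto g_\theta$ is a flow homomorphism of $\Theta$ onto $H(f)$, so $f$ is time-recurrent.

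\begin{theorem}\label{sharp}
There is $b\in\mathcal C$ for which the global attractor $M$ of \eqref{skew} has the following properties.
\begin{itemize}
\item[\rm(i)] $M$ is minimal, and it is the $\omega$-limit set of every point.
\item[\rm(ii)] $c(M)=\dim V^c(M)=k$.
\item[\rm(iii)] For every invariant probability measure $\mu$ on $\Theta$ and $\mu$-almost every $\theta$, the fiber $M_{g_\theta}$ contains a homeomorphic copy of a $k$-dimensional ball.
\end{itemize}
In particular, $M$ has no fiber-preserving embedding into $\RR^{k-1}\times H(f)$.
\end{theorem}

\begin{corollary}\label{quasi}
Let $n\ge2$ and let $\omega$ be irrational. There is a system \eqref{system}--\eqref{coop}, quasi-periodic in $t$ with frequencies $(1,\omega)$, that has a minimal set with the following properties: some of its fibers have nonempty interior in $\RR^n$, and it is not topologically conjugate to a subflow of any skew-product flow on $\RR^{n-1}\times H(f)$.
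\end{corollary}

\begin{remark}
The hypothesis on $\Theta$ cannot be dropped, because over a periodic base every $\omega$-limit set is a $1$-cover \cite{Smith}. The function $b$ is smooth along the flow, but we only obtain continuity in the transverse directions. We do not decide whether $b$ can be taken smooth on the whole torus in Corollary \ref{quasi}.
\end{remark}

We begin with some constants and notation. Fix a smooth function $\psi:\RR\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Put
\[
C_0=2e^8(\max|\dot\psi|+4)+1,\qquad R=4+16C_0,\qquad Q=[-R,R]^n .
\]
Let $\varphi_b(t,x,\theta)$ be the solution map of \eqref{forced}, and let
\[
Q_b(\theta,T)=\varphi_b\big(T,Q,\theta\cdot(-T)\big).
\]
This set depends only on the values of $b$ on the orbit segment $\theta\cdot[-T,0]$.

Looking at a coordinate of largest modulus, we see that the right derivative of $|x|$ along a solution satisfies
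\begin{equation}\label{dissip}
D^+|x|\le-\tfrac45|x|+2+\|b\|_0 .
\end{equation}
Assume that $\|b\|_0\le8C_0$. Then every cube $[-R',R']^n$ with $R'\ge R$ is positively invariant, and it is mapped into $Q$ within a time independent of $\theta$. The sets $Q_b(\theta,T)$ decrease as $T$ grows. Their intersection $A_b(\theta)$ is the set of initial values of the solutions that are bounded on $\RR$. The global attractor of \eqref{forced} is the compact invariant set $A_b\subset\RR^n\times\Theta$ with fibers $A_b(\theta)$.

Since $F$ is cooperative, solutions preserve the componentwise order. Let $\one=(1,\dots,1)$. For each $R'\ge R$, the solution that starts from $R'\one$ at time $s$ decreases, as $s\to-\infty$, to a bounded solution that lies above all the others. We call it the \emph{greatest bounded solution}.

\begin{definition}
An open set $U\subset\RR^n\times\Theta$ is \emph{$\delta$-accessible} for $b$ if there are $\theta\in\Theta$ and times $t_0<t_1<-1$ and $t_2>0$ such that the sets $X(t)=Q_b(\theta\cdot t,t-t_0)$ satisfy
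\begin{equation}\label{access}
\diam X(t_1)<\delta,\qquad \diam X(t_2)<\delta,\qquad (X(0)\times\{\theta\})\cap U\ne\emptyset .
\end{equation}
\end{definition}

For fixed times, \eqref{access} is an open condition on $\theta$ and on $b$, in the norm $\|\cdot\|_0$.

\begin{lemma}\label{accessible}
Let $\|b\|_0\le8C_0$, and suppose that $\diam Q_b(\theta',T)<\delta$ for some $\theta'\in\Theta$ and $T>0$. Then every open set $U$ that meets $A_b$ is $\delta$-accessible for $b$.
\end{lemma}

\begin{proof}
The set $O=\{\theta'':\diam Q_b(\theta'',T)<\delta\}$ is open and nonempty. Take $(x,\theta)\in U\cap A_b$. By minimality, there are $t_1<-1$ and $t_2>0$ with $\theta\cdot t_1,\theta\cdot t_2\in O$. Put $t_0=t_1-T$. Then $X(t_i)\subset Q_b(\theta\cdot t_i,T)$ for $i=1,2$, and $x\in X(0)$.
\end{proof}

For $r\in\mathcal C$ put $b[r]=\partial r-F(r)$. Then $t\mapsto r(\theta\cdot t)$ is a bounded solution of \eqref{forced} with $b=b[r]$.

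The next lemma is the main step. Where the attractor is thin, a small push lifts all of it above the greatest bounded solution, and it then contracts almost to a point. A second small push sends this point to a prescribed target. A third push returns it to $r$.

\begin{lemma}\label{perturb}
Let $r\in\mathcal C$ and $b=b[r]$, with $\|b\|_0\le8C_0$. Let $U$ be $\delta$-accessible for $b$, where $0<\delta\le6$. Let $J\subset\Theta$ be a finite union of compact orbit segments, let $\eps>0$, and let $N$ be a positive integer. Then there is $\tilde r\in\mathcal C$ such that $\tilde b=b[\tilde r]$ has the following properties.
\begin{itemize}
\item[\rm(a)] $\|\tilde b-b\|_j\le C_j\delta$ for $0\le j\le N$. Here $C_0$ is the constant fixed above, and for $j\ge1$ the constant $C_j$ depends only on $j$ and on an upper bound for $\|b\|_{j-1}$.
\item[\rm(b)] $\tilde r=r$ and $\tilde b=b$ outside an open set $\mathcal B$ that is disjoint from $J$ and satisfies $\mu(\mathcal B)<\eps$ for every invariant probability measure $\mu$.
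\item[\rm(c)] There are $\theta_*\in\Theta$ and $T_*>0$ such that
\[
Q_{\tilde b}(\theta_*,T_*)\times\{\theta_*\}\subset U,\qquad \diam Q_{\tilde b}(\theta_*,T_*)<\eps .
\]
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1. Two families of solutions.}
A compact orbit segment is nowhere dense in $\Theta$. Otherwise finitely many of its translates would cover $\Theta$, and the orbit would be periodic. By Baire's theorem, we may therefore assume that \eqref{access} holds at a point $\theta_*$ whose orbit misses $J$.

In Steps 1 and 2, a solution means a solution of \eqref{forced} with $\theta=\theta_*$. We write $r(t)$ for $r(\theta_*\cdot t)$, and $x^+(t)$ for the greatest bounded solution.

Choose $x^0\in Q$ so that the solution starting from $x^0$ at time $t_0$ has a value $x^1$ at time $0$ with $(x^1,\theta_*)\in U$. For $\alpha\in[0,1]$, let $\xi_\alpha$ be the solution with
\[
\xi_\alpha(t_0)=(1-\alpha)r(t_0)+\alpha x^0\in Q .
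\]
Then $\xi_0=r$, $\xi_1(0)=x^1$, and $\xi_\alpha(t)\in X(t)$ for $t\ge t_0$. Choose $\eps'>0$ so small that $2e^{4|t_1|}\eps'<\eps$ and
\begin{equation}\label{target}
|x-x^1|\le e^{4|t_1|}\eps'\quad\Longrightarrow\quad(x,\theta_*)\in U .
\end{equation}

Put $T_0=t_1-t_0$ and $R'=R+18e^4$. The set of $\theta$ with $\diam Q_b(\theta,T_0)<\delta$ is open and contains $\theta_*\cdot t_1$. By minimality, there are arbitrarily negative times $\tau$ with
\begin{equation}\label{thin}
\diam Q_b(\theta_*\cdot\tau,T_0)<\delta .
\end{equation}
Fix such a time $\tau<t_0-1$, so negative that the following two conditions hold.
\begin{itemize}
\item[(1)] Every solution that lies in $[-R',R']^n$ at time $\tau+1$ lies in $Q$ at time $t_0$.
\item[(2)] The solution that equals $R'\one$ at time $\tau+1$ is within $\eps'$ of $x^+(t_1)$ at time $t_1$.
\end{itemize}
Let $\eta_\alpha$ be the solution with
\[
\eta_\alpha(\tau+1)=r(\tau+1)+2e^4\delta\alpha\one .
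\]
Then $\eta_0=r$, and $\eta_\alpha(t_1)\in X(t_1)$ by (1).

\smallskip
\emph{Step 2. Gluing.}
Define
\[
w_\alpha=r+\psi(t-\tau)(\eta_\alpha-r)+\psi(t-t_1)(\xi_\alpha-\eta_\alpha)+\psi(t-t_2)(r-\xi_\alpha).
\]
Thus $w_\alpha$ equals $\eta_\alpha$ on $[\tau+1,t_1]$, equals $\xi_\alpha$ on $[t_1+1,t_2]$, and equals $r$ outside $[\tau,t_2+1]$. Also $w_0=r$. The defect
\[
\zeta_\alpha(t)=\dot w_\alpha(t)-F(w_\alpha(t))-b(\theta_*\cdot t)
\]
vanishes outside the three unit intervals that begin at $\tau$, $t_1$ and $t_2$.

On each of these intervals $w_\alpha=(1-\psi)u+\psi v$, where $\psi$ is suitably translated and $u,v$ are solutions. By the definition of $\eta_\alpha$, by \eqref{access} and by Gronwall's inequality, we have $|u-v|\le2e^8\delta$ there. Both $u$ and $v$ are bounded there by $R+12e^8$. Since
\[
\zeta_\alpha=\dot\psi\,(v-u)+(1-\psi)\big(F(u)-F(w_\alpha)\big)+\psi\big(F(v)-F(w_\alpha)\big),
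\]
we get $|\zeta_\alpha|\le(C_0-1)\delta$.

Both $\zeta_\alpha$ and $\frac{d}{dt}(v-u)$ are products of a smooth matrix function of $(t,u,v)$ with the vector $v-u$. Hence the $j$-th derivative of $\zeta_\alpha$ is the product of a smooth matrix function of $t,u,v,b,\dots,\partial^{j-1}b$ with $v-u$. So the derivatives of $\zeta_\alpha$ of order at most $j$ are bounded by $(C_j-1)\delta$, with $C_j$ as in (a).

\smallskip
\emph{Step 3. Extension to a flow box.}
Fix $T_1>|\tau|+T_0+t_2+1$ and an integer $q>1/\eps$. The point $\theta_*$ is not periodic, so it has arbitrarily small local sections $S$ of the following kind \cite[Chapter V]{NS}: the set $S$ is locally compact, contains $\theta_*$, and $(\theta,t)\mapsto\theta\cdot t$ maps $S\times(-qT_1,qT_1)$ homeomorphically onto an open subset of $\Theta$. (One may take a small piece of a level set of $\theta\mapsto\int_0^1d(\theta\cdot s,\theta_*)\,ds$, whose derivative along the flow is positive at $\theta_*$.)

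Put $\mathcal B=S\cdot(-T_1,T_1)$. This open set has $q$ disjoint translates, so $\mu(\mathcal B)\le1/q<\eps$ for every invariant probability measure $\mu$. It misses $J$ if $S$ is small.

Let $\chi:S\to[0,1]$ be continuous, with compact support and $\chi(\theta_*)=1$. Write $\Delta_\alpha(t)=w_\alpha(t)-r(\theta_*\cdot t)$. Set $\tilde r=r$ outside $\mathcal B$, and
\[
\tilde r(\theta\cdot t)=r(\theta\cdot t)+\Delta_{\chi(\theta)}(t)\qquad\text{for }\theta\in S,\ |t|<T_1 .
\]
Then $\tilde r-r$ has compact support in $\mathcal B$, so $\tilde r\in\mathcal C$ and (b) holds. On $\mathcal B$ we have, with $\alpha=\chi(\theta)$,
\[
(\tilde b-b)(\theta\cdot t)=\dot\Delta_\alpha(t)-F\big(r(\theta\cdot t)+\Delta_\alpha(t)\big)+F\big(r(\theta\cdot t)\big).
\]
If $r(\theta\cdot t)$ is replaced by $r(\theta_*\cdot t)$, the right-hand side becomes $\zeta_\alpha(t)$. For $S$ small, this replacement changes the right-hand side and its first $N$ derivatives in $t$ by at most $\delta$, uniformly in $\alpha\in[0,1]$ and $|t|\le T_1$. This proves (a).

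\smallskip
\emph{Step 4. Proof of {\rm(c)}.}
Along the orbit of $\theta_*$, for $|t|<T_1$, the new equation is
\[
\dot x=F(x)+b(\theta_*\cdot t)+\zeta_1(t).
\]
It has the solution $w_1$, and it agrees with the old equation for $t\le\tau$ and on $[\tau+1,t_1]$.

Put $T_*=T_0-\tau$, and let $x$ be any solution of the new equation with $x(-T_*)\in Q$. The points $x(\tau)$, $x^+(\tau)$ and $w_1(\tau)=r(\tau)$ all lie in the set \eqref{thin}. Hence
\[
|x(\tau+1)-w_1(\tau+1)|\le e^4\delta,\qquad |x^+(\tau+1)-r(\tau+1)|\le e^4\delta .
\]
Since $w_1(\tau+1)=r(\tau+1)+2e^4\delta\one$, both $x(\tau+1)$ and $w_1(\tau+1)$ lie between $x^+(\tau+1)$ and $R'\one$. By comparison and (2), both $x(t_1)$ and $w_1(t_1)$ lie between $x^+(t_1)$ and $x^+(t_1)+\eps'\one$. Therefore $|x(0)-w_1(0)|\le e^{4|t_1|}\eps'$. As $w_1(0)=x^1$, (c) follows from \eqref{target} and the choice of $\eps'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
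\emph{Step 1. Construction of $b$.}
Let $U_1,U_2,\dots$ be a base of the topology of $\RR^n\times\Theta$, and put $\eps_\nu=2^{-\nu}/5$. Starting from $r_0=0$ and $b_0=b[r_0]=0$, we define $r_\nu$ and $b_\nu=b[r_\nu]$ inductively.

At stage $\nu$ we apply Lemma \ref{perturb} to $r_{\nu-1}$ with $\eps=\eps_\nu$ and $N=\nu$. It produces $r_\nu$, an open set $\mathcal B_\nu$, and the data $\theta_\nu,T_\nu$ of part (c). For $J$ we take the union of the segments $\theta_i\cdot[-T_i,0]$ produced at the earlier stages. Consequently, a set $Q_{b_i}(\theta_i,T_i)$ is never altered after stage $i$. The set $U$ and the number $\delta=\delta_\nu$ are chosen as follows.
\begin{itemize}
\item If $\nu$ is odd, take $U=\RR^n\times\Theta$, with $\delta_1=6$ and $\delta_\nu=\eps_{\nu-2}$ for $\nu\ge3$. This set is $\delta_\nu$-accessible by Lemma \ref{accessible}. Indeed, \eqref{dissip} gives $\diam Q_{b_0}(\theta,T)<6$ for large $T$, and for $\nu\ge3$ we use part (c) of stage $\nu-2$.
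\item If $\nu$ is even, take $U=U_j$ and $\delta_\nu=2^{-j}$, where $j$ is the least index not used before such that $U_j$ is $2^{-j}$-accessible for $b_{\nu-1}$. If there is no such index, put $r_\nu=r_{\nu-1}$, $\delta_\nu=0$ and $\mathcal B_\nu=\emptyset$.
\end{itemize}
The sum of the $\delta_\nu$ is less than $8$. So $\|b_\nu\|_0\le8C_0$ at every stage, and the induction can proceed. By part (a) and induction on $j$, the sequence $b_\nu$ converges in each norm $\|\cdot\|_j$. Its limit $b$ belongs to $\mathcal C$, and
\begin{equation}\label{frozen}
Q_b(\theta_\nu,T_\nu)=Q_{b_\nu}(\theta_\nu,T_\nu)
\end{equation}
for every stage $\nu$ at which the lemma was applied.

\smallskip
\emph{Step 2. Minimality.}
By \eqref{frozen} and the odd stages, there are sets $Q_b(\theta,T)$ of arbitrarily small diameter. Suppose that $U_j$ meets $A_b$. By Lemma \ref{accessible}, $U_j$ is $2^{-j}$-accessible for $b$, hence also for $b_\nu$ for all large $\nu$. Each smaller index is used at most once, so $j$ is used at some stage $\nu$. By \eqref{frozen}, $U_j$ then contains the whole fiber $A_b(\theta_\nu)\times\{\theta_\nu\}$.

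A nonempty compact invariant subset of $A_b$ meets every fiber. It therefore meets every $U_j$ that meets $A_b$, and so it equals $A_b$. Thus $A_b$ is minimal.

The global attractor $M$ is the image of $A_b$ under $(x,\theta)\mapsto(x,g_\theta)$, and $M_{g_\theta}=A_b(\theta)$. Hence $M$ is minimal. Every forward orbit is bounded and has its $\omega$-limit set in $M$, which proves (i).

\smallskip
\emph{Step 3. A cone estimate.}
The difference $z$ of two solutions of one equation of the form \eqref{forced} satisfies
\begin{equation}\label{difference}
\dot z_i=\kappa_i(t)z_i+\tfrac1{10}(z_{i-1}+z_{i+1}).
\end{equation}
Here $\kappa_i=-3$ for $i>k$. For $i\le k$, the coefficient $\kappa_i\ge-1$ is the average of $1-2\tanh^2$ over the interval between the $i$-th coordinates of the two solutions.

Write $z=(z',z'')\in\RR^k\times\RR^{n-k}$. At any time when $|z'|=|z''|>0$, we have $D^+|z'|\ge-\frac65|z|$ and $D^+|z''|\le-\frac{14}5|z|$. So the cone $\{|z''|\le|z'|\}$ is positively invariant. In this cone $|z|=|z'|$, and
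\begin{equation}\label{cone}
D^+|z|\ge\Big(\min_{i\le k}\kappa_i-\tfrac15\Big)|z|\ge-\tfrac65|z| .
\end{equation}
At times when both solutions lie in $[-\frac3{10},\frac3{10}]^n$, we have $\kappa_i\ge\frac45$ for $i\le k$, and hence $D^+|z|\ge\frac35|z|$.

\smallskip
\emph{Step 4. Large fibers.}
Let $Z=\Theta\setminus\bigcup_\nu\mathcal B_\nu$. This set is closed, and every $r_\nu$ vanishes on it. Let $Z_*$ be the set of $\theta$ such that
\[
\operatorname{Leb}\{s\in[-t,0]:\theta\cdot s\notin Z\}\le t/4\qquad\text{for all }t>0 .
\]
Then $Z_*$ is a closed subset of $Z$. Every invariant probability measure $\mu$ satisfies $\mu(\Theta\setminus Z)\le1/5$, so the maximal ergodic theorem gives $\mu(Z_*)\ge1/5$. We claim that
\begin{equation}\label{cube}
\pi_kA_b(\theta)\supset\big(-\tfrac3{10},\tfrac3{10}\big)^k\qquad\text{for every }\theta\in Z_* .
\end{equation}

Fix $\theta\in Z_*$ and $u\in\RR^k$ with $|u|<\frac3{10}$. For each $\nu$, consider the map
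\[
v\longmapsto\pi_k\,\varphi_{b_\nu}\big(\nu,\ r_\nu(\theta\cdot(-\nu))+(v,0),\ \theta\cdot(-\nu)\big)
\]
from $\RR^k$ to itself. By \eqref{cone}, it multiplies distances by at least $e^{-6\nu/5}$. So it is injective with closed image, and it is onto by invariance of domain. We obtain a solution $x^\nu$ of the equation with forcing $b_\nu$ such that $\pi_kx^\nu(0)=u$ and
\[
z(t)=x^\nu(t)-r_\nu(\theta\cdot t)
\]
lies in the cone for $t\ge-\nu$. Since $r_\nu(\theta)=0$, we have $|z(0)|=|u|$.

Suppose that $|z|\le\frac3{10}$ on $[-t,0]$, where $0\le t\le\nu$. At those times in $[-t,0]$ when the base point lies in $Z$, the growth rate of $|z|$ is at least $\frac35$. At the other times it is at least $-\frac65$. Therefore
\[
|z(0)|\ge|z(-t)|\exp\Big(\frac35\cdot\frac{3t}4-\frac65\cdot\frac t4\Big)\ge|z(-t)| .
\]
By continuity, it follows that $|z|\le|u|$ on all of $[-\nu,0]$. In particular $|x^\nu|\le R+1$ there.

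A subsequence of $x^\nu$ converges, uniformly on compact intervals, to a solution $x$ of \eqref{forced} that is bounded on $(-\infty,0]$ and satisfies $\pi_kx(0)=u$. Then $x(0)\in A_b(\theta)$, and \eqref{cube} is proved.

\smallskip
\emph{Step 5. Proof of {\rm(ii)} and {\rm(iii)}.}
By \eqref{cube}, some fiber of $M$ has Hausdorff dimension at least $k$. By Theorem \ref{embed}, every fiber is a Lipschitz image of a subset of $\RR^{c(M)}$. Hence
\[
k\le c(M)\le\dim V^c(M).
\]

For the reverse inequality we may assume $k<n$. The linearized equation over $M$ has the form \eqref{difference}. The diagonal system $\dot z_i=(\kappa_i+2)z_i$ has an exponential dichotomy with constant $1$ and exponent $1$, and its unstable space has dimension $k$. By the roughness theorem \cite[Lecture 4]{Coppel}, such a dichotomy persists, with the same dimensions, under perturbations of norm less than $1/4$. The coupling in \eqref{difference} has norm at most $1/5$. So $-2$ is not in the Sacker--Sell spectrum of $M$, and the spectral bundles to the right of $-2$ have total dimension $k$. Thus $\dim V^c(M)\le k$, which proves (ii).

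Theorem \ref{embed} now shows that $\pi_k$ maps each fiber of $M$ homeomorphically onto its image. By \eqref{cube}, $A_b(\theta)$ contains a $k$-dimensional ball for every $\theta\in Z_*$. Applying the flow, we get the same for every $\theta$ in the invariant Borel set $Z_*\cdot\RR$.

This set has full measure for every invariant probability measure $\mu$. Otherwise the normalized restriction of $\mu$ to its complement would be an invariant probability measure giving $Z_*$ measure zero. This proves (iii). The last assertion of the theorem follows from invariance of domain.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quasi}]
Apply Theorem \ref{sharp} with $k=n$ to the linear flow with frequencies $(1,\omega)$ on the two-torus. By \eqref{cube}, some fibers of $M$ have nonempty interior.

Since $M$ is an almost $1$-cover, any two points of one fiber are proximal. A conjugacy of $M$ onto a subflow of a skew-product flow on $\RR^{n-1}\times H(f)$ sends them to proximal points. The flow on $H(f)$ is equicontinuous, so these image points have the same base point. Each fiber of $M$ would therefore be mapped continuously and injectively into $\RR^{n-1}$, contrary to invariance of domain.
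\end{proof}

\end{document}
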